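\documentclass{amsart}
\usepackage{amssymb, amsmath, mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calL}{\mathscr L}
\newcommand{\Dd}{\mathscr D}
\newcommand{\Fou}{\mathcal F}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Maximal regularity for systems]{A short proof of maximal regularity for systems of parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gallarati and Veraar on weighted maximal $L^p(L^q)$-regularity for parabolic systems whose coefficients are measurable in time and uniformly continuous in space. An isometry freezes the coefficients at all points at once. This leaves a single Hilbert space valued equation with space independent coefficients, which is solved by bounding each dyadic piece of the solution by a maximal function. One argument covers both divergence and non-divergence form.
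\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the system
\begin{equation}\label{eq:intro}
\partial_t u+(\lambda+A)u=f\quad\text{on }\R\times\R^d,
\end{equation}
where $A$ is an operator of order $2m$ in divergence or non-divergence form which satisfies the Legendre--Hadamard condition. Its coefficients are bounded measurable $N\times N$ matrices, and the leading ones are uniformly continuous in $x$. Gallarati and Veraar \cite[Theorems 2.1 and 2.2]{GVsys} proved maximal regularity for \eqref{eq:intro} in $L^p(\R,v;L^q(\R^d,w))$ for all $p,q\in(1,\infty)$ and all Muckenhoupt weights $v$ and $w$, with constants independent of $N$. We restate their results as Theorems \ref{thm:nondiv} and \ref{thm:div} and give a simpler proof.

The proof has two steps. If the coefficients do not depend on $x$, then each dyadic frequency piece of $D^{2m}u$ is bounded pointwise by an iterated maximal function of the corresponding piece of $f$. This works for functions with values in any separable Hilbert space. If the coefficients depend on $x$, we replace $u$ by
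\[
(Ju)(t,x)=\big[y\mapsto\phi(x-y)u(t,x)\big]\in L^2(\R^d;\C^N),
\]
where $\phi$ is a narrow bump with $\|\phi\|_{L^2}=1$. Up to a small error, $Ju$ solves an equation whose coefficients are the operators of multiplication by $a_{\alpha\beta}(t,\cdot)$, and these do not depend on $x$. Since $|Ju|=|u|$ at every point, the exponents and the weights play no role in this step. A Neumann series finishes the proof. From harmonic analysis we use only three classical scalar results: the weighted $L^2$-bounds for the maximal function and the square function, and extrapolation.

The proof in \cite{GVsys} constructs an evolution family by the implicit function theorem and then applies the abstract theory of \cite{GV}. That theory rests on the $H^\infty$-calculus and on the $\mathcal R$-boundedness theorem of \cite{GLV}, and it is followed by a localization and a further extrapolation. A second proof is due to Dong and Kim \cite{DK18}. They derive mean oscillation estimates from their unweighted theory \cite{DK11} and combine them with weighted sharp function theorems. Their method also covers coefficients with small mean oscillation in $x$, which we do not consider. For scalar operators with $x$-independent symbols, a proof by kernel estimates and sharp functions is given in \cite{CK}. The argument below needs no $\mathcal R$-boundedness, functional calculus, sharp function or unweighted $L^p$-theory. It also dispenses with interpolation inequalities and the method of continuity.

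Several of our ingredients are borrowed. Estimating the Fourier transformed system at complex frequencies is the classical method for Petrovskii parabolic systems (see \cite[Chapter 9]{Fried}). Treating the heat equation one dyadic piece at a time is standard (see \cite{BCD}), and so is bounding such pieces by maximal functions (see \cite{Tri}). Maximal functions in time are combined with extrapolation in \cite{GLV,GV}. Cut-off functions depending on a continuous parameter appear in \cite{Kry}, and localization by a retraction and a coretraction in \cite{AHS}. The map $J$ is the windowing step of the wave packet transform \cite{CF}. In the usual localization one sums the $p$-th powers of the norms of the localized pieces, which ties the argument to $p=q$. Our change is to put the localization parameter \emph{inside} the norm, as a Hilbert space variable. We have not seen it used in this way for \eqref{eq:intro}.

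Section \ref{sec:main} contains the assumptions and the statements. Section \ref{sec:model} treats space independent coefficients, and Section \ref{sec:proofs} proves the two theorems. At the end we also recover the generation theorem of \cite{GVsys}, although the main proof does not use it.

\section{Assumptions and main results}\label{sec:main}

\subsection{Weights}
For $p\in(1,\infty)$, a weight $w$ on $\R^n$ belongs to $A_p$ if
\[
[w]_{A_p}=\sup_Q\Big(\frac1{|Q|}\int_Q w\Big)\Big(\frac1{|Q|}\int_Q w^{1-p'}\Big)^{p-1}<\infty,
\]
where $Q$ runs through the cubes in $\R^n$. In that case $[w^{1-p'}]_{A_{p'}}=[w]_{A_p}^{p'-1}$. Following \cite{GV}, we call a constant \emph{consistent} if it can be taken to be an increasing function of the Muckenhoupt constants of the weights involved.

Let $M$ be the Hardy--Littlewood maximal operator. Fix a smooth $\psi\geq0$ on $\R^d$, supported in $\{\frac12\leq|\xi|\leq2\}$, with
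\[
\sum_{j\in\Z}\psi(2^{-j}\xi)^3=1,\qquad \xi\neq0.
\]
(Divide a nonnegative annular bump $\chi$ by $(\sum_j\chi(2^{-j}\cdot)^3)^{1/3}$.) Put $\Delta_jf=\Fou^{-1}[\psi(2^{-j}\cdot)\hat f\,]$. We use the following results about scalar functions.
\begin{enumerate}
\item[(M)] (Muckenhoupt \cite{Muck}.) For $w\in A_2(\R^n)$ one has $\|Mf\|_{L^2(w)}\leq C\|f\|_{L^2(w)}$, with $C$ consistent.
\item[(LP)] (Kurtz \cite{Kurtz}.) For $w\in A_2(\R^d)$ and Schwartz functions $f$ one has $\sum_j\|\Delta_jf\|_{L^2(w)}^2\leq C\|f\|_{L^2(w)}^2$, with $C$ consistent. This also follows by applying the weighted Mihlin theorem \cite[Theorem IV.3.9]{GR} to $\sum_j\pm\Delta_j$ and averaging over the signs.
\item[(E)] (Rubio de Francia; see \cite[Theorem 3.9]{CMP} and \cite{Duo}.) Let $p_0,p\in(1,\infty)$. Suppose that a family of pairs $(f,g)$ of nonnegative measurable functions on $\R^n$ satisfies $\|f\|_{L^{p_0}(w)}\leq C\|g\|_{L^{p_0}(w)}$ for all $w\in A_{p_0}$, with $C$ consistent. Then it satisfies $\|f\|_{L^{p}(w)}\leq C'\|g\|_{L^{p}(w)}$ for all $w\in A_{p}$, with a consistent $C'$ determined by $C$, $n$, $p_0$ and $p$.
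\end{enumerate}
Splitting the integrals into dyadic annuli gives, for $g\geq0$ and $\theta,r>0$,
\begin{equation}\label{eq:maj}
\int_{-\infty}^t\theta e^{-\theta(t-s)}g(s)\,ds\leq CMg(t),\qquad
\int_{\R^d}\frac{r^d\,g(y)\,dy}{(1+r|x-y|)^{d+1}}\leq CMg(x).
\end{equation}

From now on we fix $p,q\in(1,\infty)$, $v\in A_p(\R)$ and $w\in A_q(\R^d)$. For a separable Hilbert space $H$ with norm $|\cdot|$, let
\[
E(H)=L^p(\R,v;L^q(\R^d,w;H)),
\]
and write $\|\cdot\|_E$ for its norm. By H\"older's inequality $E(H)$ embeds into $L^1_{\rm loc}(\R^{1+d};H)$. Derivatives are distributional, with test functions in $C_c^\infty(\R^{1+d};H)$, and $D=-i\nabla_x$.

\subsection{Ellipticity}
We consider the operators
\[
Au=\sum_{|\alpha|,|\beta|\leq m}a_{\alpha\beta}D^\alpha D^\beta u,\qquad
A_{\rm div}u=\sum_{|\alpha|,|\beta|\leq m}D^\alpha(a_{\alpha\beta}D^\beta u).
\]
Both have the principal symbol $A_\#(t,x,\xi)=\sum_{|\alpha|=|\beta|=m}\xi^{\alpha+\beta}a_{\alpha\beta}(t,x)$. Our hypothesis is that of \cite{GVsys}.
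\begin{enumerate}
\item[\textbf{(C)}] The functions $a_{\alpha\beta}:\R\times\R^d\to\C^{N\times N}$ are measurable and $\|a_{\alpha\beta}(t,x)\|\leq K$. There are $\kappa>0$ and an increasing function $\omega$ with $\omega(0+)=0$ such that, for all $t\in\R$, $x,y,\xi\in\R^d$ and $z\in\C^N$,
\begin{gather*}
\Re\lb A_\#(t,x,\xi)z,z\rb\geq\kappa|\xi|^{2m}|z|^2,\\
\|a_{\alpha\beta}(t,x)-a_{\alpha\beta}(t,y)\|\leq\omega(|x-y|)\quad\text{if }|\alpha|=|\beta|=m.
\end{gather*}
\end{enumerate}

\subsection{$L^p(L^q)$-theory}
Let $X_0=L^q(\R^d,w;\C^N)$, $X_{1/2}=W^{m,q}(\R^d,w;\C^N)$ and $X_1=W^{2m,q}(\R^d,w;\C^N)$. In both theorems, $\lambda_0\geq1$ and $C$ are consistent constants which otherwise depend only on $d,m,p,q,\kappa,K$ and $\omega$. In particular they are independent of $N$.

\begin{theorem}[Non-divergence form]\label{thm:nondiv}
Assume \textup{(C)}. There are $\lambda_0$ and $C$ such that, for $\lambda\geq\lambda_0$ and $f\in L^p(\R,v;X_0)$, the equation $\partial_tu+(\lambda+A)u=f$ has exactly one solution $u\in W^{1,p}(\R,v;X_0)\cap L^p(\R,v;X_1)$, and
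\[
\lambda\|u\|_{E}+\|u\|_{L^p(\R,v;X_1)}+\|u\|_{W^{1,p}(\R,v;X_0)}\leq C\|f\|_{E}.
\]
\end{theorem}

\begin{theorem}[Divergence form]\label{thm:div}
Assume \textup{(C)}. There are $\lambda_0$ and $C$ such that, for $\lambda\geq\lambda_0$ and $f_\alpha\in L^p(\R,v;X_0)$, the equation
\[
\partial_tu+(\lambda+A_{\rm div})u=\sum_{|\alpha|\leq m}D^\alpha f_\alpha
\]
has exactly one distributional solution $u\in L^p(\R,v;X_{1/2})$, and
\[
\sum_{|\alpha|\leq m}\lambda^{1-\frac{|\alpha|}{2m}}\|D^\alpha u\|_E\leq C\sum_{|\alpha|\leq m}\lambda^{\frac{|\alpha|}{2m}}\|f_\alpha\|_E.
\]
\end{theorem}

In \cite{GVsys} the last estimate is printed with $|\alpha|/m$ in place of $|\alpha|/(2m)$. Since $\lambda\geq1$, the version above implies that one.

To prove both theorems at once, let $k=0$ in the non-divergence case and $k=m$ in the divergence case. Let $\lambda\geq1$ and $\mu=\lambda^{1/(2m)}$. We take solutions in the space $U(H)$ of functions with
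\[
\|u\|_U=\sum_{|\beta|\leq2m-k}\mu^{2m-|\beta|}\|D^\beta u\|_E<\infty.
\]
We take data in the space $F(H)$ of distributions $f=\sum_{|\alpha|\leq k}D^\alpha f_\alpha$ with $f_\alpha\in E(H)$. It is a Banach space under the quotient norm
\[
\|f\|_F=\inf\sum_{|\alpha|\leq k}\mu^{|\alpha|}\|f_\alpha\|_E,
\]
where the infimum is over all such representations of $f$.

In the rest of the paper $C$ denotes a consistent constant which otherwise depends only on $d,m,p,q,\kappa,K$. It never depends on $\lambda$ or $H$.

\section{Space independent coefficients}\label{sec:model}

Let $H$ be a separable Hilbert space. For $|\gamma|=2m$ let $b_\gamma:\R\to\calL(H)$ satisfy $\|b_\gamma(t)\|\leq K$, with $t\mapsto b_\gamma(t)h$ measurable for each $h\in H$. Put $b(t,\zeta)=\sum_\gamma\zeta^\gamma b_\gamma(t)$ for $\zeta\in\C^d$, and assume that
\begin{equation}\label{eq:ell}
\Re\lb b(t,\xi)h,h\rb\geq\kappa|\xi|^{2m}|h|^2,\qquad t\in\R,\ \xi\in\R^d,\ h\in H.
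\end{equation}
We write
\[
Bu=\sum_{|\gamma|=2m}D^\gamma(b_\gamma(t)u),\qquad L_0=\partial_t+\lambda+B.
\]
The operator $L_0$ commutes with derivatives and convolutions in $x$.

\subsection{Two lemmas}
Let $M_t$ and $M_x$ be the maximal operators in $t$ and in $x$; they act on sequences termwise. The operators $\Delta_j$ act in $x$. Let $\Dd$ be the space of compactly supported measurable $f:\R^{1+d}\to H$ which are smooth in $x$, with every $D^\nu f$ bounded. The first lemma is a standard consequence of extrapolation.

\begin{lemma}\label{lem:sq}
The operators $M_t$ and $M_x$ are bounded on $E(\ell^2)$, with norm at most $C$. Moreover,
\[
\Big\|\Big(\sum_j|\Delta_jf|^2\Big)^{1/2}\Big\|_E\leq C\|f\|_E,\qquad f\in\Dd.
\]
\end{lemma}

\begin{proof}
Square (M) and sum over the terms of a sequence. Likewise, sum (LP) over the coordinates of an $H$-valued function in an orthonormal basis. This gives the $\ell^2$-valued maximal inequality and the $H$-valued square function inequality in $L^2$ with $A_2$-weights. By (E) both hold in $L^q$ with $A_q$-weights. Applying them for each fixed $t$ proves the assertions on $M_x$ and $\Delta_j$.

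Now apply the maximal inequality on $\R$ for each fixed $x$. By Fubini's theorem, $M_t$ is bounded on $L^q(\R,v_0;L^q(\R^d,w;\ell^2))$ for every $v_0\in A_q(\R)$, with a consistent constant. It remains to apply (E) on $\R$, with $p_0=q$, to the functions $t\mapsto\|(M_tg)(t,\cdot)\|_{L^q(w;\ell^2)}$ and $t\mapsto\|g(t,\cdot)\|_{L^q(w;\ell^2)}$.
\end{proof}

For $s\leq t$ and $\zeta\in\C^d$, let $V(t,s,\zeta)\in\calL(H)$ be the solution operator of the ordinary differential equation $z'+b(t,\zeta)z=0$, that is,
\[
V(t,s,\zeta)h=h-\int_s^tb(\tau,\zeta)V(\tau,s,\zeta)h\,d\tau,\qquad h\in H.
\]
The $n$-th term of the Picard series for $V$ is a polynomial in $\zeta$, is norm continuous in $(t,s,\zeta)$, and has norm at most $(C|\zeta|^{2m}(t-s))^n/n!$. Hence $V$ is norm continuous, and entire in $\zeta$.

\begin{lemma}\label{lem:kernel}
There are $C_0,\sigma>0$, depending only on $d,m,\kappa,K$, such that
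\begin{equation}\label{eq:V}
\|V(t,s,\xi+i\eta)\|\leq\exp\big(-(t-s)(\tfrac\kappa2|\xi|^{2m}-C_0|\eta|^{2m})\big),\qquad\xi,\eta\in\R^d,
\end{equation}
and such that, for $r>0$ and $|\gamma|\leq2m$, the kernel
\[
\Gamma_{r,\gamma}(t,s,\cdot)=\Fou^{-1}\big[\xi^\gamma\psi(\xi/r)V(t,s,\xi)\big]
\]
satisfies
\begin{equation}\label{eq:kernel}
\|\Gamma_{r,\gamma}(t,s,x)\|\leq Cr^{|\gamma|}e^{-\sigma r^{2m}(t-s)}\frac{r^d}{(1+r|x|)^{d+1}}.
\end{equation}
\end{lemma}

\begin{proof}
By Young's inequality,
\[
\|b(t,\xi+i\eta)-b(t,\xi)\|\leq C\big(|\eta||\xi|^{2m-1}+|\eta|^{2m}\big)\leq\tfrac\kappa2|\xi|^{2m}+C_0|\eta|^{2m}.
\]
Put $\theta=\frac\kappa2|\xi|^{2m}-C_0|\eta|^{2m}$. By \eqref{eq:ell}, the function $z(t)=V(t,s,\xi+i\eta)h$ satisfies
\[
\tfrac{d}{dt}|z|^2=-2\Re\lb b(t,\xi+i\eta)z,z\rb\leq-2\theta|z|^2
\]
almost everywhere. This gives \eqref{eq:V}.

Choose $\varepsilon,\sigma>0$ so small that $\frac\kappa2|\Re\zeta|^{2m}-C_0|\Im\zeta|^{2m}\geq\sigma$ for all $\zeta\in\C^d$ within distance $\varepsilon$ of $\operatorname{supp}\psi$. For these $\zeta$, \eqref{eq:V} gives $\|V(t,s,r\zeta)\|\leq e^{-\sigma r^{2m}(t-s)}$. By Cauchy's estimates, the derivatives of order at most $d+1$ of $\xi\mapsto V(t,s,r\xi)$ are bounded by $Ce^{-\sigma r^{2m}(t-s)}$ on $\operatorname{supp}\psi$. Now
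\[
\Gamma_{r,\gamma}(t,s,x)=\frac{r^{d+|\gamma|}}{(2\pi)^d}\int_{\R^d}e^{irx\cdot\xi}\,\xi^\gamma\psi(\xi)V(t,s,r\xi)\,d\xi.
\]
We obtain \eqref{eq:kernel} directly if $r|x|\leq1$, and by $d+1$ integrations by parts otherwise.
\end{proof}

\subsection{Solvability}

\begin{proposition}\label{prop:model}
For each $f\in F(H)$ there is exactly one $u\in U(H)$ with $L_0u=f$. The solution operator $G:f\mapsto u$ satisfies $\|Gf\|_U\leq C\|f\|_F$.
\end{proposition}

\begin{proof}
\emph{Step 1: Smooth data.} For $f\in\Dd$ define $Tf$ through its Fourier transform in $x$,
\[
\widehat{Tf}(t,\xi)=\int_{-\infty}^te^{-\lambda(t-s)}V(t,s,\xi)\hat f(s,\xi)\,ds.
\]
This is the unique solution of $z'+(\lambda+b(t,\xi))z=\hat f(t,\xi)$ which vanishes near $t=-\infty$. Since $\|V(t,s,\xi)\|\leq1$, it decays faster than any power of $|\xi|$, uniformly in $t$. Hence all $D^\gamma Tf$ are bounded, and
\begin{equation}\label{eq:inverse}
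L_0Tf=f\quad(f\in\Dd),\qquad TL_0u=u\quad(u\in C_c^\infty(\R^{1+d};H)).
\end{equation}

\emph{Step 2: The estimate.} We claim that
\begin{equation}\label{eq:T}
\mu^{2m-|\gamma|}\|D^\gamma Tf\|_E\leq C\|f\|_E,\qquad f\in\Dd,\ |\gamma|\leq2m.
\end{equation}
Let $z=\mu^{2m-|\gamma|}D^\gamma Tf$, $j\in\Z$ and $r=2^j$. Comparing Fourier transforms, we see that
\[
\Delta_j^2z(t)=\mu^{2m-|\gamma|}\int_{-\infty}^te^{-\lambda(t-s)}\,\Gamma_{r,\gamma}(t,s,\cdot)*\Delta_jf(s)\,ds.
\]
By \eqref{eq:kernel}, \eqref{eq:maj} and the inequality $\mu^{2m-|\gamma|}r^{|\gamma|}\leq\lambda+r^{2m}$, we have the pointwise bound
\begin{equation}\label{eq:pointwise}
|\Delta_j^2z|\leq C\,\frac{\mu^{2m-|\gamma|}r^{|\gamma|}}{\lambda+\sigma r^{2m}}\,M_tM_x|\Delta_jf|\leq C\,M_tM_x|\Delta_jf|.
\end{equation}

Let $E'=L^{p'}(\R,v^{1-p'};L^{q'}(\R^d,w^{1-q'};H))$ and $g\in C_c^\infty(\R^{1+d};H)$. We use Plancherel's theorem in $x$ and $\sum_j\psi(2^{-j}\xi)^3=1$, then \eqref{eq:pointwise} and H\"older's inequality, and finally Lemma \ref{lem:sq} for $E$ and $E'$:
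\begin{align*}
\Big|\int_{\R^{1+d}}\lb z,g\rb\Big|&=\Big|\sum_j\int_{\R^{1+d}}\lb\Delta_j^2z,\Delta_jg\rb\Big|\\
&\leq C\Big\|\Big(\sum_j(M_tM_x|\Delta_jf|)^2\Big)^{1/2}\Big\|_E\,\Big\|\Big(\sum_j|\Delta_jg|^2\Big)^{1/2}\Big\|_{E'}\\
&\leq C\|f\|_E\|g\|_{E'}.
\end{align*}
Taking the supremum over $\|g\|_{E'}\leq1$ proves \eqref{eq:T}.

\emph{Step 3: Extension by density.} Let $W$ be the Banach space of all $u$ such that $\partial_tu$ and $D^\gamma u$, $|\gamma|\leq2m$, lie in $E(H)$. The space $C_c^\infty(\R^{1+d};H)$ is dense in $E(H)$ and in $W$, by cutting off and mollifying. Indeed, the mollifications of $g\in E(H)$ converge almost everywhere and are dominated by $CM_tM_x|g|$, which has finite norm by Lemma \ref{lem:sq}.

By \eqref{eq:T} and the equation $\partial_tTf=f-(\lambda+B)Tf$, the map $T$ extends to a bounded operator $E(H)\to W$ which still satisfies \eqref{eq:T}. By \eqref{eq:inverse} it is the inverse of the bounded operator $L_0:W\to E(H)$.

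\emph{Step 4: Conclusion.} Given $f=\sum_{|\alpha|\leq k}D^\alpha f_\alpha$, put $u=\sum_{|\alpha|\leq k}D^\alpha Tf_\alpha$. Then $L_0u=f$. Applying \eqref{eq:T} with $\gamma=\alpha+\beta$ gives $\|u\|_U\leq C\sum_\alpha\mu^{|\alpha|}\|f_\alpha\|_E$.

For uniqueness, let $u\in U(H)$ and $L_0u=0$. Let $u_\rho$ be the convolution of $u$ in $x$ with some $\rho\in C_c^\infty(\R^d)$. Each $|D^\gamma u_\rho|$ is bounded by a multiple of $M_x|u|$, and $L_0u_\rho=0$. Hence $u_\rho\in W$, and $u_\rho=0$ by Step 3. As $\rho$ is arbitrary, $u=0$. In particular the solution does not depend on the representation of $f$, and we may take the infimum over all representations.
\end{proof}

\section{Proofs of Theorems \ref{thm:nondiv} and \ref{thm:div}}\label{sec:proofs}

\subsection{Freezing the coefficients}
Let $|\alpha|\leq k$ and $|\beta|\leq2m-k$, and let $c:\R^{1+d}\to\calL(H_1,H_2)$ be bounded and measurable in the strong operator topology. The definitions of the norms give
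\begin{equation}\label{eq:count}
\|D^\alpha cD^\beta\|_{U(H_1)\to F(H_2)}\leq\mu^{|\alpha|+|\beta|-2m}\sup\|c\|.
\end{equation}

\begin{lemma}\label{lem:comm}
Let $\Phi:\R^d\to\calL(H_1,H_2)$ be smooth, with $\|D^\nu\Phi(x)\|\leq C\mu^{|\nu|/2}$ for $|\nu|\leq2m$. Then multiplication by $\Phi$ maps $U(H_1)$ to $U(H_2)$ and $F(H_1)$ to $F(H_2)$, with norm at most $C$.

Suppose also that $c_i:\R^{1+d}\to\calL(H_i)$, $i=1,2$, are measurable in the strong operator topology and bounded by $K$, and that $\|\Phi c_1-c_2\Phi\|\leq\varepsilon$ everywhere. Then, for $|\alpha|=k$ and $|\beta|=2m-k$,
\[
\|\Phi D^\alpha c_1D^\beta-D^\alpha c_2D^\beta\Phi\|_{U(H_1)\to F(H_2)}\leq\varepsilon+C\mu^{-1/2}.
\]
\end{lemma}

\begin{proof}
Write $\Phi_\nu$ for multiplication by the function $D^\nu\Phi$. Leibniz' rule and its transpose read
\[
D^\beta\Phi=\sum_{\nu\leq\beta}\binom\beta\nu\Phi_\nu D^{\beta-\nu},\qquad
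\Phi D^\alpha=\sum_{\nu\leq\alpha}(-1)^{|\nu|}\binom\alpha\nu D^{\alpha-\nu}\Phi_\nu.
\]
Since $\|\Phi_\nu\|\leq C\mu^{|\nu|}$, these give the bounds on $U$ and on $F$ respectively. They also show that
\begin{align*}
\Phi D^\alpha c_1D^\beta-D^\alpha c_2D^\beta\Phi
={}&D^\alpha(\Phi c_1-c_2\Phi)D^\beta
+\sum_{0\neq\nu\leq\alpha}(-1)^{|\nu|}\binom\alpha\nu D^{\alpha-\nu}\Phi_\nu c_1D^\beta\\
&-\sum_{0\neq\nu\leq\beta}\binom\beta\nu D^\alpha c_2\Phi_\nu D^{\beta-\nu}.
\end{align*}
By \eqref{eq:count}, the first term on the right has norm at most $\varepsilon$. Each other term has norm at most $C\mu^{-|\nu|}\mu^{|\nu|/2}\leq C\mu^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:nondiv} and \ref{thm:div}]
Both $A$ and $A_{\rm div}$ have the form
\[
P=\sum_{|\alpha|\leq k,\ |\beta|\leq2m-k}D^\alpha c_{\alpha\beta}D^\beta.
\]
For $k=m$ take $c_{\alpha\beta}=a_{\alpha\beta}$, and for $k=0$ take $c_{0\gamma}=\sum_{\alpha+\beta=\gamma}a_{\alpha\beta}$. Call $(\alpha,\beta)$ \emph{principal} if $|\alpha|+|\beta|=2m$. After multiplying $K$ and $\omega$ by a constant depending on $d$ and $m$, all $c_{\alpha\beta}$ are bounded by $K$, and the principal ones have modulus of continuity $\omega$ in $x$. Let $L=\partial_t+\lambda+P$.

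\emph{Step 1: The frozen operator.} Let $H=L^2(\R^d;\C^N)$. For principal $(\alpha,\beta)$ define $b_{\alpha\beta}(t)\in\calL(H)$ by
\[
(b_{\alpha\beta}(t)h)(y)=c_{\alpha\beta}(t,y)h(y).
\]
The function $t\mapsto b_{\alpha\beta}(t)h$ is measurable by the theorems of Fubini and Pettis. The operator
\[
B=\sum_{(\alpha,\beta)\text{ principal}}D^\alpha b_{\alpha\beta}(t)D^\beta
\]
has coefficients independent of $x$, and its symbol $b(t,\xi)$ is multiplication by $A_\#(t,\cdot,\xi)$. Integrating the ellipticity condition in (C) over $y$ gives \eqref{eq:ell}. Thus Proposition \ref{prop:model} provides the solution operator $G:F(H)\to U(H)$ of $L_0=\partial_t+\lambda+B$, and $\|G\|\leq C$.

\emph{Step 2: The isometry.} Fix a real $\phi\in C_c^\infty(\R^d)$, supported in the unit ball, with $\|\phi\|_{L^2}=1$. Let $\delta=\mu^{-1/2}$, and define $J(x):\C^N\to H$ by
\[
(J(x)z)(y)=\delta^{-d/2}\phi\Big(\frac{x-y}\delta\Big)z.
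\]
Then $J$ is smooth in $x$, and
\[
J(x)^*J(x)=I,\qquad\|D^\nu J(x)\|=\|D^\nu J^*(x)\|=\|D^\nu\phi\|_{L^2}\,\mu^{|\nu|/2}.
\]
For principal $(\alpha,\beta)$, the element $J(x)c_{\alpha\beta}(t,x)z-b_{\alpha\beta}(t)J(x)z$ of $H$ is
\[
y\mapsto\delta^{-d/2}\phi\Big(\frac{x-y}\delta\Big)\big(c_{\alpha\beta}(t,x)-c_{\alpha\beta}(t,y)\big)z.
\]
It vanishes for $|x-y|>\delta$, so its norm is at most $\omega(\delta)|z|$. The same computation applies to $c_{\alpha\beta}^*$. Taking adjoints in that case, we obtain
\[
\|Jc_{\alpha\beta}-b_{\alpha\beta}J\|\leq\omega(\delta),\qquad\|J^*b_{\alpha\beta}-c_{\alpha\beta}J^*\|\leq\omega(\delta).
\]

Since $J$ does not depend on $t$, we have
\[
R_1:=JL-L_0J=JP-BJ,\qquad R_2:=LJ^*-J^*L_0=PJ^*-J^*B.
\]
Apply Lemma \ref{lem:comm} to the principal terms, once with $\Phi=J$ and once with $\Phi=J^*$. By \eqref{eq:count}, each remaining term of $P$ has norm at most $K\mu^{-1}$. Therefore
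\[
\|R_1\|_{U(\C^N)\to F(H)}+\|R_2\|_{U(H)\to F(\C^N)}\leq C(\omega(\delta)+\delta).
\]
The right side tends to $0$ as $\lambda\to\infty$, while $G$, $J$ and $J^*$ have norm at most $C$. Hence there is a consistent $\lambda_0\geq1$ such that, for $\lambda\geq\lambda_0$,
\[
\|R_2GJ\|_{\calL(F(\C^N))}\leq\tfrac12,\qquad\|J^*GR_1\|_{\calL(U(\C^N))}\leq\tfrac12.
\]

\emph{Step 3: Existence and uniqueness.} On $F(\C^N)$ we have
\[
LJ^*GJ=J^*L_0GJ+R_2GJ=I+R_2GJ.
\]
So for $f\in F(\C^N)$ the function
\[
u=J^*GJ(I+R_2GJ)^{-1}f\in U(\C^N)
\]
solves $Lu=f$, and $\|u\|_U\leq C\|f\|_F$.

If $u\in U(\C^N)$ and $Lu=0$, then $L_0Ju=-R_1u$. The uniqueness in Proposition \ref{prop:model} gives $Ju=-GR_1u$. Hence $u=J^*Ju=-J^*GR_1u$, which forces $u=0$.

For $k=m$ this is Theorem \ref{thm:div}. For $k=0$ the bound $\|u\|_U\leq C\|f\|_E$ controls $\lambda\|u\|_E$ and $\|u\|_{L^p(\R,v;X_1)}$. The equation $\partial_tu=f-\lambda u-Au$ then controls $\|\partial_tu\|_E$, and Theorem \ref{thm:nondiv} follows.
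\end{proof}

\subsection{Consequences for the evolution family}
The result on the initial value problem in \cite[Section 4.2]{GVsys} is deduced there from Theorem \ref{thm:nondiv} by trace theory, and that deduction is unchanged. We close by showing that \eqref{eq:V} also yields the generation theorem \cite[Theorem 3.5]{GVsys}.

Take $H=\C^N$ in Section \ref{sec:model} and let $B(t)=\sum_\gamma b_\gamma(t)D^\gamma$. An \emph{evolution family} for $B$ is a strongly continuous family $(S(t,s))_{s\leq t}$ in $\calL(X_0)$ with $S(s,s)=I$ and $S(t,\tau)S(\tau,s)=S(t,s)$, which has the following property. For $g\in X_1$, the function $S(t,s)g$ is locally integrable with values in $X_1$ in each variable, and
\begin{equation}\label{eq:evol}
S(t,s)g-g=-\int_s^tB(\tau)S(\tau,s)g\,d\tau=-\int_s^tS(t,\tau)B(\tau)g\,d\tau.
\end{equation}

\begin{proposition}
There is exactly one evolution family for $B$. It commutes with derivatives, and for every multiindex $\alpha$ there is a consistent constant $C_\alpha$ such that
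\begin{equation}\label{eq:smooth}
\|D^\alpha S(t,s)\|_{\calL(X_0)}\leq C_\alpha(t-s)^{-|\alpha|/(2m)},\qquad s<t.
\end{equation}
On $\{s<t\}$ it is locally Lipschitz in the operator norm, with $\partial_tS(t,s)=-B(t)S(t,s)$ and $\partial_sS(t,s)=S(t,s)B(s)$.
\end{proposition}

\begin{proof}
Let $s<t$ and $r=(t-s)^{-1/(2m)}$. By \eqref{eq:V} and Cauchy's estimates on unit polydiscs, the functions $\xi\mapsto V(t,s,r\xi)$ form a bounded set in the Schwartz space. Let $S(t,s)$ be convolution with $\Fou^{-1}V(t,s,\cdot)$. It commutes with derivatives, and \eqref{eq:maj} gives $|D^\alpha S(t,s)g|\leq C_\alpha r^{|\alpha|}M|g|$. This proves \eqref{eq:smooth}.

The matrices $V(t,s,\xi)$ satisfy the composition law and the forward and backward equations. This gives the composition law for $S$ and \eqref{eq:evol}, first for Schwartz functions and then by density. In particular $\|S(t,s)g-g\|_{X_0}\leq C(t-s)\|g\|_{X_1}$, and strong continuity follows by density.

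For $s<s'<t'<t$, the composition law and \eqref{eq:evol} give, on $X_1$,
\begin{align*}
S(t,s)-S(t',s)&=-\int_{t'}^tB(\tau)S(\tau,s)\,d\tau,\\
S(t,s)-S(t,s')&=-\int_s^{s'}\sum_\gamma D^\gamma S(t,\tau)b_\gamma(\tau)\,d\tau.
\end{align*}
By \eqref{eq:smooth} the integrands are bounded in $\calL(X_0)$ by $C/(\tau-s)$ and $C/(t-\tau)$. So $S$ is locally Lipschitz in norm. The same then holds in each variable for
\[
D^\gamma S(t,s)=S(t,\tau)D^\gamma S(\tau,s)=D^\gamma S(t,\tau)S(\tau,s).
\]
Thus both integrals are Bochner integrals in $\calL(X_0)$, which gives the two derivatives.

Finally, let $\tilde S$ be another evolution family and let $g\in X_1$. The function $\tau\mapsto S(t,\tau)\tilde S(\tau,s)g$ is continuous on $[s,t]$ and locally absolutely continuous on $[s,t)$, and its derivative vanishes almost everywhere. Hence $\tilde S(t,s)g=S(t,s)g$, and $\tilde S=S$ by density.
\end{proof}

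\end{document}
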